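\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sV}{\mathsf{V}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Eigenfunction expansion for standard processes with no negative jumps and its application to hitting times and the Yaglom limit}
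\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove an eigenfunction expansion for standard processes with no negative jumps that enter from infinity and are killed at zero. No symmetry, smoothness or sector condition is assumed. With its terms suitably grouped, the series represents the transition semigroup at all times larger than $T$, the least time in which the process can cross the state space. We also factorize the Laplace transform of the lifetime over the eigenvalues, and give a necessary and sufficient condition for completeness of the root functions, which always holds when $T=0$. As applications, we show that the law of the lifetime determines the initial distribution, and under the strong Feller property we find the exact rate of convergence to the Yaglom limit.
\end{abstract}

\section{Introduction}

For a one-dimensional diffusion on $(0,\infty)$ that is killed at zero and has an entrance boundary at infinity, the transition density is the sum of an eigenfunction series (\citealp{McKean}). The hitting time of zero from infinity is a sum of independent exponential variables whose parameters are given by the eigenvalues (see \citealp{Kent}). Both facts rest on self-adjointness, which is lost as soon as the process jumps upwards but not downwards. The present paper develops the corresponding theory for standard processes with no negative jumps.

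Our starting point is \citet{Yamato24}. Let $W^{(q)}$ and $Z^{(q)}$ be the scale functions of \citet{Noba} and \citet{NobaYamato}, and let $m$ be the reference measure. Yamato showed that under the entrance condition the spectrum of the generator is the set of zeros $-\lambda_0,-\lambda_1,\dots$ of the entire function $D(q):=Z^{(q)}(0)$. For irreducible strong Feller processes he deduced exponential convergence to the Yaglom limit. When the zeros are simple, this identifies the first term of the formal series
\begin{equation}\label{formal}
\bP_x[X_t\in dy]=\sum_n \e^{-\lambda_nt}\,\frac{Z^{(-\lambda_n)}(x)\,W^{(-\lambda_n)}(0,y)}{D'(-\lambda_n)}\,m(dy).
\end{equation}
It leaves open whether there is a second term, whether the eigenfunctions span the space, and whether the series converges. For a non-self-adjoint operator, none of these follows from compactness of the resolvent.

Our main purpose is to prove \eqref{formal}. The answer depends on a single constant,
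\[
T:=\int_{(0,\infty)}W^{(0)}(u-,u)\,m(du)=\inf\{t\mid \bP_\infty[\tau_0\le t]>0\},
\]
where $\tau_0$ is the hitting time of zero. For example, $T=0$ for diffusions and for time-changed L\'evy processes of unbounded variation. We divide the eigenvalues into finite clusters and show in Theorem \ref{thm:expansion} that, for $t>T$, the series summed by clusters converges just as a Fourier integral does. It converges uniformly on each function in the domain of the generator, and in the Ces\`aro sense on each continuous function vanishing at zero. Under the strong Feller property, the Ces\`aro means converge in total variation, uniformly in the starting point. If $\Re\lambda_n$ grows faster than $\log|\lambda_n|$, the series of densities converges absolutely. The threshold $T$ cannot be lowered in general. We assume nothing about the form of the generator, and we need neither irreducibility nor a transition density.

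Our second purpose is to describe the eigenvalues and the span of the root functions. In Theorems \ref{thm:product} and \ref{thm:complete} we show that
\[
\sum_n\Re\frac1{\lambda_n}\le \bE_\infty[\tau_0]-\frac T2,
\]
with equality if and only if the root functions are complete. When $T=0$, equality always holds, and
\[
\bE_\infty[\e^{-q\tau_0}]=\prod_n\frac{\lambda_n}{\lambda_n+q}
\]
as for diffusions, although the $\lambda_n$ may now be complex.

There are two main steps. The first is that the scale functions grow subexponentially as $q\to-\infty$. This gives a bound for the resolvent on the whole plane in terms of $D$ alone. The second is to find contours through the spectrum on which the bound is good. Since the eigenvalues are not known to lie in any sector, we construct the contours at random. The infinite divisibility of $\tau_0$ and a supermartingale inequality show that a Brownian excursion in the spectral half-plane avoids, with positive probability, the set where the bound is bad.

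We now review earlier work. For finite skip-free Markov chains, the product formula is due to \citet{BrownShao}; see also \citet{Fill}. For jump processes, the literature on quasi-stationarity concerns asymptotics as $t\to\infty$; see \citet{KolbSavov}, \citet{Yamato24} and, more recently, \citet{LiZhengZhou} and \citet{SamantaWatson}. Convergent expansions of non-self-adjoint Markov semigroups were obtained by \citet{PatieSavov} for generalized Laguerre semigroups and by \citet{ChoiPatie} for a class of skip-free chains. Both rely on an intertwining with a self-adjoint semigroup, which is not available here. Summation with brackets goes back to \citet{Lidskii}, who assumed a sector condition. Our completeness criterion is an analogue of Liv\v{s}ic's theorem on dissipative operators (\citealp[Chapter V]{GohbergKrein}) and of the theorem on small solutions of delay equations in \citet{VL86}. Series expansions for delay equations are studied in \citet{VL95}, and completeness for finite rank perturbations of Volterra operators in \citet{KVL}. Our use of entire functions in Sections \ref{sec:growth} and \ref{sec:complete} follows this tradition. What is new is that the required estimates hold for every process in our class, by the two steps above.

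\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects known results. Section \ref{sec:growth} contains the growth estimate, the product formula and the resolvent bound. We treat completeness in Section \ref{sec:complete} and the expansion in Section \ref{sec:expansion}. Section \ref{sec:appl} gives the applications. A lemma on Brownian excursions is proved in Appendix \ref{app}.

\section{Preliminary}\label{sec:prelim}

Let $X$ be a standard process on $(0,\infty)$ with no negative jumps, lifetime $\zeta$, semigroup $(p_t)$ and resolvent $(R^{(q)})$. Let $\tau_x$ be the hitting time of $x$, and $\tau_0:=\lim_{x\downarrow0}\tau_x$. We work under the assumptions of \citet[Section 4]{Yamato24}:
\begin{description}
\item[(A1)] $\bE_x[\e^{-\tau_y}]$ is a Borel function of $(x,y)$.
\item[(A2)] $\bP_y[\tau_x<\infty]>0$ whenever $0<x<y$.
\item[(A3)] There is a Radon measure $m$ whose null sets are exactly the sets $N$ with $R^{(1)}1_N\equiv0$.
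\item[(K)] $\zeta=\tau_0$, and $\bP_x[\tau_0<\infty]>0$ for every $x$.
\item[(E)] $\lim_{b\to\infty}\lim_{x\to\infty}\bP_x[\tau_b\le t]=1$ for every $t>0$.
\end{description}
The first three serve to define the scale function. The entrance condition (E) will be dropped in Theorem \ref{thm:unique}. The letter $c$ denotes a positive constant that may change from line to line.

\subsection{The scale function and the resolvent}

The following facts are due to \citet{Noba} and \citet{NobaYamato}, are collected in \citet[Section 2]{Yamato24}, and do not use (E). For $q\ge0$ and $0\le x\le y$, the scale function is $W^{(q)}(x,y)=1/n_y[\e^{-q\tau_x^-},\tau_x^-<\infty]$. Here $n_y$ is the excursion measure away from $y$ and $\tau_x^-$ is the first passage time to or below $x$. It is zero for $x>y$. We write $W=W^{(0)}$. The function $W(\cdot,y)$ is finite and non-increasing, $W(y,y)m\{y\}=0$, and
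\begin{equation}\label{local}
\int_{(0,y]}W(0,u)m(du)<\infty,\qquad \lim_{x\uparrow y}\int_{(x,y]}W(x,u)m(du)=0 .
\end{equation}
Moreover $W^{(q)}=\sum_{n\ge0}q^nW^{\otimes(n+1)}$ is entire in $q$, where $W^{\otimes n}$ is the kernel of the $n$-th power of the operator
\[
\sW f(x):=\int_{(x,\infty)}W(x,u)f(u)m(du).
\]
For $q>0$, the resolvent has the $m$-density
\begin{equation}\label{density}
R^{(q)}(x,y)=\bE_x[\e^{-q\tau_0}]\,W^{(q)}(0,y)-W^{(q)}(x,y).
\end{equation}

Next we recall the results of \citet[Sections 3 and 4]{Yamato24}. Condition (E) gives
\[
M:=\int_{(0,\infty)}W(0,u)m(du)<\infty .
\]
The process extends to a Feller process with no negative jumps on $I:=(0,\infty]$. Let $\cB_b$ be the space of bounded complex Borel functions on $I$. Let $\cC$ be the subspace of continuous functions tending to $0$ at $0$, and let $A$ be the generator on $\cC$. We write $\|\cdot\|$ for the supremum norm and for the operator norm. For a kernel, the operator norms on $\cC$ and on $\cB_b$ agree, since both equal the supremum over $x$ of the total variation.

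Since $W(x,u)\le W(0,u)$, we have $\|\sW^n\|\le M^n/n!$ on bounded Borel functions on $[0,\infty]$. Hence
\begin{equation}\label{G}
G(q):=(1-q\sW)^{-1}=\sum_{n\ge0}q^n\sW^n\quad\text{is entire, and}\quad \|G(q)\|\le \e^{M|q|}.
\end{equation}
Set $Z^{(q)}:=G(q)1$ and $D(q):=Z^{(q)}(0)$. The function $Z^{(q)}$ is continuous on $[0,\infty]$, $Z^{(q)}(\infty)=1$, and
\begin{equation}\label{hitting}
\bE_x[\e^{-q\tau_0}]=Z^{(q)}(x)/D(q)\qquad(q>0,\ x\in I).
\end{equation}
By \citet[Proposition 4.1 and Theorem 4.2]{Yamato24}, the spectrum of $A$ is the set of zeros of $D$. Outside this set, the operator
\begin{equation}\label{resolvent}
R^{(q)}f(x)=\frac{Z^{(q)}(x)}{D(q)}\,\sW G(q)f(0)-\sW G(q)f(x)
\end{equation}
maps $\cB_b$ into $\cC$ and equals $(q-A)^{-1}$ on $\cC$. Its density is the meromorphic continuation of \eqref{density}, and the densities satisfy the resolvent identity.

By \eqref{hitting}, $\bE_\infty[\tau_0]=D'(0)=M$. Since there are no negative jumps, $\|p_t\|=\bP_\infty[\tau_0>t]$. Therefore
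\begin{equation}\label{right}
\int_0^\infty\|p_t\|dt=M,\qquad R^{(q)}=\int_0^\infty \e^{-qt}p_t\,dt,\qquad \|R^{(q)}\|\le M\qquad(\Re q\ge0).
\end{equation}

\subsection{Functions of exponential type}

We always write $z=\xi+i\eta$, and we set $\bH:=\{\xi>0\}$. We use the following classical theorems.
\begin{description}
\item[(F1)] (\citealp[Theorem 6.2.4]{Boas}.) Let $g$ be holomorphic and of exponential type on $\overline\bH$. If $|g|\le c$ on $i\bR$ and $\limsup_{\xi\to\infty}\xi^{-1}\log|g(\xi)|\le0$, then $|g|\le c$ on $\bH$. This extends to Banach space valued $g$ by applying linear functionals.
\item[(F2)] (\citealp[Lecture 17]{Levin}.) Let $g$ be entire and of exponential type, with $g(0)\ne0$ and $\int_\bR(1+\eta^2)^{-1}\log^+|g(i\eta)|d\eta<\infty$. Then its zeros $z_n$ satisfy $\sum|\Re(1/z_n)|<\infty$. The number of zeros in $|z|\le r$ is $(h_++h_-)r/\pi+o(r)$, where $h_\pm:=\limsup_{\xi\to\infty}\xi^{-1}\log|g(\pm\xi)|$.
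\item[(F3)] (\citealp[Chapters 5 and 6]{RR}.) A Blaschke product $b$ on $\bH$ satisfies $\limsup_{\xi\to\infty}\xi^{-1}\log|b(\xi)|=0$. If $g$ is holomorphic on $\bH$ and $|bg|\le c$, then $|g|\le c$.
\end{description}

\section{Growth of the scale function and the product formula}\label{sec:growth}

Set $w(u):=\lim_{x\uparrow u}W(x,u)$ and $\delta(du):=w(u)m(du)$. The measure $\delta$ has no atoms by \eqref{local}. Its total mass is denoted by $T$, so that $0\le T\le M$. The next proposition shows that $G$ grows at rate $T$ on the positive axis and subexponentially on the negative axis.

\begin{Prop}\label{prop:growth}
For every $\eps>0$ there is an integer $n$ such that, for all $r>0$,
\[
\e^{Tr}\le D(r)\le(1+rM)^n\e^{(T+\eps)r},\qquad \|G(-r)\|\le(2+2rM)^n\e^{2\eps r}.
\]
\end{Prop}

\begin{proof}
We have $0\le W(x,u)-w(u)\le W(0,u)$ for $x<u$. By dominated convergence there is a partition $0=x_0<\dots<x_n=\infty$ such that, with $m\{\infty\}=0$,
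\begin{equation}\label{partition}
\sum_{i=1}^n\int_{(x_{i-1},x_i]}\big(W(x_{i-1},u)-w(u)\big)m(du)\le\eps .
\end{equation}

We first note a Gronwall inequality. Let $0\le k(x,u)\le W(0,u)$ be non-increasing in $x\in[0,u)$, and let $a\ge1$. Let $h\ge0$ be bounded and non-increasing on $[0,\infty]$, with $h(\infty)\le1$ and
\begin{equation}\label{ineq}
h(x)\le a+ar\int_{(x,\infty)}k(x,u)h(u)m(du).
\end{equation}
For $x\in[x_{i-1},x_i]$ we then have
\[
h(x)\le a+arMh(x_i)+ar\int_{(x,x_i]}k(x_{i-1},u)h(u)m(du).
\]
Put $k_i:=\int_{(x_{i-1},x_i]}k(x_{i-1},u)m(du)$. Iterating the last inequality gives
\[
1\vee h(x_{i-1})\le(a+arM)\,\e^{ark_i}\,(1\vee h(x_i)),
\]
and hence
\begin{equation}\label{gronwall}
h(0)\le(a+arM)^n\exp\big(ar(k_1+\dots+k_n)\big).
\end{equation}

The choice $a=1$, $k=W$, $h=Z^{(r)}$ gives the upper bound for $D(r)$. Let $\sV f(x):=\int_{(x,\infty)}f\,d\delta$. Since $\delta$ has no atoms, $D(r)\ge\sum_l r^l\sV^l1(0)=\e^{Tr}$.

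For the same reason,
\[
(1+r\sV)^{-1}f(x)=f(x)-r\int_{(x,\infty)}\e^{-r\delta((x,u])}f(u)\delta(du),
\]
and the right-hand side is at most $2\sup_{u\ge x}|f(u)|$ in absolute value. Let $\|f\|\le1$ and $g:=G(-r)f$. Then $g(\infty)=f(\infty)$ and
\[
g=(1+r\sV)^{-1}\big(f-r(\sW-\sV)g\big).
\]
The kernel $k(x,u):=W(x,u)-w(u)$ of $\sW-\sV$ is non-negative and non-increasing in $x$. Therefore $h(x):=\sup_{u\ge x}|g(u)|$ satisfies \eqref{ineq} with $a=2$. Now \eqref{partition} and \eqref{gronwall} give the bound for $G(-r)$.
\end{proof}

\begin{Prop}\label{prop:ID}
There is a measure $\Pi$ on $(0,\infty)$ with $\int s\,\Pi(ds)=M-T$ such that
\begin{equation}\label{LK}
D(q)=\e^{\Phi(q)},\qquad \Phi(q):=Tq+\int_0^\infty(1-\e^{-qs})\Pi(ds)\qquad(\Re q\ge0).
\end{equation}
In particular, $|D|\ge1$ on $\overline\bH$, and $T$ is the essential infimum of $\tau_0$ under $\bP_\infty$.
\end{Prop}

\begin{proof}
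Take a partition $0=x_0<\dots<x_n=\infty$. Under $\bP_\infty$, the time $\tau_0$ is the sum of the independent passage times from $x_i$ to $x_{i-1}$. By \eqref{hitting}, their Laplace transforms are $Z^{(q)}(x_i)/Z^{(q)}(x_{i-1})$. As $Z^{(1)}$ is continuous on $[0,\infty]$, these times form a null array when the partition is refined. So $\tau_0$ is infinitely divisible by Khintchine's theorem. Its drift, which is also its essential infimum, is $\lim_{r\to\infty}r^{-1}\log D(r)=T$. Its mean is $M$.
\end{proof}

Let $\Lambda:=\{\lambda\mid D(-\lambda)=0\}$. This is a subset of $\bH$, symmetric about the real axis, and $-\Lambda$ is the spectrum of $A$. Let $(\lambda_n)_{n\ge0}$ list its points with multiplicity, in order of increasing modulus. The list may be finite or empty.

\begin{Thm}\label{thm:product}
The series $\sum_n\Re(1/\lambda_n)$ converges, and
\[
T_*:=2\Big(\bE_\infty[\tau_0]-\sum_n\Re\frac1{\lambda_n}\Big)-T
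\]
satisfies $0\le T_*\le T$. Moreover,
\begin{gather}
\bE_\infty[\e^{-q\tau_0}]=\e^{-(T+T_*)q/2}\lim_{r\to\infty}\prod_{|\lambda_n|\le r}\frac{\lambda_n}{\lambda_n+q}\qquad(\Re q\ge0),\label{product}\\
\lim_{r\to\infty}\frac{\#\{n\mid|\lambda_n|\le r\}}r=\frac{T-T_*}\pi.\label{count}
\end{gather}
\end{Thm}

\begin{proof}
By \eqref{G}, $D$ is of exponential type. By \eqref{LK},
\[
\int_\bR\frac{\log|D(i\eta)|}{\eta^2}d\eta=\int_0^\infty\Pi(ds)\int_\bR\frac{1-\cos\eta s}{\eta^2}d\eta=\pi(M-T).
\]
So (F2) applies, and the series converges. Hadamard's theorem gives $D(q)=\e^{Mq}\prod_n(1+q/\lambda_n)\e^{-q/\lambda_n}$, and pairing conjugate zeros yields \eqref{product}. It also yields
\begin{equation}\label{Theta}
\Theta(z):=\frac{D(-z)}{D(z)}=\e^{-(T+T_*)z}b(z),\qquad b(z):=\lim_{r\to\infty}\prod_{|\lambda_n|\le r}\frac{\lambda_n-z}{\overline{\lambda_n}+z},
\end{equation}
where $b$ is a Blaschke product on $\bH$. Let $h_\pm$ be the constants in (F2) for $D$. Proposition \ref{prop:growth} gives $h_+=T$ and $h_-\le0$. From \eqref{Theta} and (F3) we get $h_-=-T_*$, so $T_*\ge0$. Finally, (F2) gives \eqref{count}, which implies $T_*\le T$.
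\end{proof}

Define $U(z):=-\log|\Theta(z)|$. By \eqref{Theta}, $U$ is non-negative and superharmonic on $\bH$. It is harmonic in a neighbourhood of $\overline\bH\setminus\Lambda$, vanishes on $i\bR$, and equals $+\infty$ on $\Lambda$.

\begin{Prop}\label{prop:bound}
For $z\in\overline\bH\setminus\Lambda$,
\[
\|R^{(-z)}\|\le M\e^{U(z)-T\xi}=M\e^{T_*\xi}/|b(z)| .
\]
\end{Prop}

\begin{proof}
By \eqref{resolvent}, $N(q):=D(q)R^{(q)}$ is entire and $\|N(q)\|\le2M\|G(q)\|^2$. Since $|D|\ge1$ on $\overline\bH$, the function
\[
g(z):=\e^{Tz}\Theta(z)R^{(-z)}=\e^{Tz}N(-z)/D(z)
\]
is holomorphic and of exponential type there. By \eqref{right}, $\|g\|\le M$ on $i\bR$. By Proposition \ref{prop:growth}, $\|g(\xi)\|\le2M\|G(-\xi)\|^2\le\e^{o(\xi)}$ as $\xi\to\infty$. Hence $\|g\|\le M$ by (F1).
\end{proof}

\section{Completeness of the root functions}\label{sec:complete}

For $\lambda\in\Lambda$ of multiplicity $n_\lambda$, define
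\[
P_\lambda(t):=\operatorname*{Res}_{q=-\lambda}\e^{qt}R^{(q)},\qquad \varphi_{\lambda,j}:=\frac{\partial^j}{\partial q^j}Z^{(q)}\Big|_{q=-\lambda}\quad(0\le j<n_\lambda).
\]
By \eqref{resolvent}, $P_\lambda(t)$ has the $m$-density
\[
P_\lambda(t;x,y)=\operatorname*{Res}_{q=-\lambda}\frac{\e^{qt}Z^{(q)}(x)W^{(q)}(0,y)}{D(q)} .
\]
When $n_\lambda=1$, this is the corresponding term of \eqref{formal}.

\begin{Prop}\label{prop:jordan}
The functions $\varphi_{\lambda,j}$ $(0\le j<n_\lambda)$ form a basis of the root subspace of $A$ at $-\lambda$, and $(A+\lambda)\varphi_{\lambda,j}=j\varphi_{\lambda,j-1}$.
\end{Prop}

\begin{proof}
The root subspace is the range of the Riesz projection $P_\lambda(0)$. By \eqref{resolvent}, it lies in the span of the $\varphi_{\lambda,j}$. Conversely, $Z^{(q)}=1+q\sW Z^{(q)}$ and $R^{(0)}f=\sW f(0)-\sW f$ give $Z^{(q)}-D(q)=-qR^{(0)}Z^{(q)}$. Differentiating $j<n_\lambda$ times at $-\lambda$, we obtain
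\[
\varphi_{\lambda,j}=R^{(0)}(\lambda\varphi_{\lambda,j}-j\varphi_{\lambda,j-1}).
\]
Thus these functions belong to $\cC$, hence to $\cD(A)$, and they satisfy the stated relation. They are linearly independent because $\varphi_{\lambda,0}(\infty)=1$.
\end{proof}

Let $\cE\subset\cC$ be the closed linear span of all the $\varphi_{\lambda,j}$.

\begin{Thm}\label{thm:complete}
For $t\ge0$, we have $p_t\cC\subset\cE$ if and only if $t\ge T_*$. Consequently, the following are equivalent:
\begin{enumerate}
\item $\cE=\cC$.
\item $\sum_n\Re(1/\lambda_n)=\bE_\infty[\tau_0]-T/2$.
\item $\#\{n\mid|\lambda_n|\le r\}=Tr/\pi+o(r)$.
\end{enumerate}
They hold whenever $T=0$. In particular, the spectrum is then infinite.
\end{Thm}

\begin{proof}
Let $\mu$ be a finite complex measure on $I$ that annihilates $\cE$, and let $f\in\cC$. Then $\mu(Z^{(q)})/D(q)$ is entire, and hence so is $g(q):=\mu(R^{(q)}f)$. It is bounded on $\overline\bH$. By Proposition \ref{prop:bound}, $b(z)\e^{-T_*z}g(-z)$ is bounded on $\bH$, and by (F3) so is $\e^{-T_*z}g(-z)$. Thus $g$ has exponential type at most $T_*$. On $i\bR$, it is the Fourier transform of the square integrable function $\mu(p_tf)1_{\{t\ge0\}}$. By the Paley--Wiener theorem and continuity, $\mu(p_tf)=0$ for $t\ge T_*$. The Hahn--Banach theorem gives $p_t\cC\subset\cE$ for these $t$.

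Conversely, suppose $p_t\cC\subset\cE$. Let $f$ be a finite combination of root functions. By Proposition \ref{prop:jordan}, $R^{(-z)}f$ is rational in $z$, vanishes at infinity, and has a pole of order at most $n_\lambda$ at each $\lambda\in\Lambda$. The maximum principle and \eqref{right} give
\[
|b(z)|\,\|R^{(-z)}f\|\le M\|f\|\qquad(z\in\bH\setminus\Lambda),
\]
and this extends to all $f\in\cE$. For any $f\in\cC$ we have
\[
R^{(-\xi)}f=\int_0^t\e^{\xi s}p_sf\,ds+\e^{\xi t}R^{(-\xi)}p_tf .
\]
Hence $|b(\xi)|\,\|R^{(-\xi)}\|\le(t+M)\e^{\xi t}$ for $\xi\in(0,\infty)\setminus\Lambda$. By \eqref{resolvent}, $1/D(-\xi)=1+\xi R^{(-\xi)}1(\infty)$. Together with \eqref{Theta}, this shows
\[
\frac{\e^{(T+T_*)\xi}}{D(\xi)}=\Big|\frac{b(\xi)}{D(-\xi)}\Big|\le1+\xi(t+M)\e^{\xi t}.
\]
The left-hand side is $\e^{T_*\xi+o(\xi)}$, so $T_*\le t$.

Each of (i)--(iii) is now equivalent to $T_*=0$. The last assertion follows from $0\le T_*\le T$.
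\end{proof}

\section{The eigenfunction expansion}\label{sec:expansion}

\subsection{Clusters of eigenvalues}

By Proposition \ref{prop:bound}, $\e^{-tz}R^{(-z)}$ decays exponentially in $\xi$ on the set $\{U\le(2T+\eps)\xi\}$ as soon as $t>T+\eps$. We show that this set contains curves around every boundary point, at every scale.

\begin{Lem}\label{lem:path}
For every $\eps>0$ there is $\kappa>1$ with the following property. For all $\eta_0\in\bR$ and $\rho\ge1$, there is a path in $\{z\in\overline\bH\mid\rho<|z-i\eta_0|<\kappa\rho\}$ that joins a point of $i\bR$ above $i\eta_0$ to a point of $i\bR$ below $i\eta_0$, and on which $U(z)\le(2T+\eps)\xi$.
\end{Lem}

\begin{proof}
The function $u(z):=U(z)/\xi$ extends continuously to $i\bR$, where it equals $\partial_\xi U$. By \eqref{LK},
\[
u(i\eta)=2\Re\Phi'(i\eta)=2T+2\int_0^\infty\cos(\eta s)\,s\,\Pi(ds).
\]
Its average over any interval of length $L$ is at most $2T+2\int(s\wedge\frac2L)\Pi(ds)$. Call $\eta$ \emph{admissible} if $u(i\eta)<2T+\eps/2$. For all large $L$, every interval of length $L$ then contains an admissible point.

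Let $\beta$ be the Brownian excursion in $\bH$ started at $0$. That is, $\Re\beta$ is a three-dimensional Bessel process and $\Im\beta$ is an independent Brownian motion. In $\bH$, this is the Doob transform by $\xi$ of planar Brownian motion killed on $i\bR$. Since $U$ is non-negative and superharmonic, $u$ is excessive for it. If $\eta$ is admissible, then $u<2T+\eps/2$ on a small closed half-disc about $i\eta$. From the exit time of this half-disc onwards, $u(i\eta+\beta_s)$ is a non-negative supermartingale. The maximal inequality gives
\begin{equation}\label{avoid}
\bP\big[u(i\eta+\beta_s)\le2T+\eps\text{ for all }s\ge0\big]\ge p:=1-\frac{2T+\eps/2}{2T+\eps}>0 .
\end{equation}

The range of $\beta$ is closed and does not contain $i$. We may therefore also take $L\ge2$ so large that $\beta$ comes within distance $1/L$ of $i$ with probability less than $p^2/3$. Let $\beta'$ be an independent copy of $\beta$. By Lemma \ref{lem:meet}, there is $L'\ge2$ such that the paths $\beta$ and $i+\beta'$, stopped on leaving $\{|z|<L'\}$, intersect with probability greater than $1-p^2/3$.

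Given $\eta_0$ and $\rho$, choose admissible $\eta_\pm$ with $L\rho\le\pm(\eta_\pm-\eta_0)\le2L\rho$. Consider the paths $i\eta_-+\beta$ and $i\eta_++\beta'$. By scaling and symmetry, with probability greater than $1-p^2$ they both avoid $\{|z-i\eta_0|\le\rho\}$ and they intersect before leaving $\{|z-i\eta_-|<L'(\eta_+-\eta_-)\}$. By \eqref{avoid}, with probability at least $p^2$ we have $u\le2T+\eps$ on both. Hence some realization has all these properties. Joining its two paths at an intersection point proves the lemma with $\kappa=7LL'$.
\end{proof}

Let $\kappa_j$ be the constant of Lemma \ref{lem:path} for $\eps=1/j$, enlarged so that $\kappa_j$ increases to infinity. Define the open sets
\[
B_j:=\{z\in\bH\mid U(z)>(2T+1/j)\xi+\kappa_j^2\},\qquad B:=\bigcup_{j\ge1}B_j .
\]
Each of them contains $\Lambda$.

\begin{Prop}\label{prop:cluster}
Let $z_0=\xi_0+i\eta_0$.
\begin{enumerate}
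\item If $z_0\in B_j$, its component in $B_j$ lies in $\{|z-i\eta_0|<\kappa_j(1+\xi_0)\}$.
\item If $z_0\in B$, its component in $B$ lies in $\{|z-i\eta_0|<\kappa_1(1+\xi_0)^2\}$.
\item Every component of $B_j$ or of $B$ contains a point of $\Lambda$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $\rho:=1+\xi_0$, and let $\gamma_j$ be the path of Lemma \ref{lem:path} for $\eps=1/j$. Together with its mirror image in $i\bR$, it forms a closed curve in $\{|z-i\eta_0|<\kappa_j\rho\}$ that winds once around $z_0$. So every connected subset of $\bH$ that contains $z_0$ and avoids $\gamma_j$ lies in this disc. Since $B_j$ avoids $\gamma_j$, we obtain (i).

For (ii), let $j$ be the largest index with $\kappa_j\le\kappa_1\rho$. Clearly $\gamma_j$ avoids $B_k$ for $k\le j$. For $k>j$, we have $\xi/j\le\kappa_1\rho^2<\kappa_k^2$ on $\gamma_j$, so $\gamma_j$ avoids $B_k$ as well. Thus $\gamma_j$ avoids $B$, and (ii) follows.

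The function $U-(2T+1/j)\xi-\kappa_j^2$ is positive in a component of $B_j$ and non-positive on its boundary. Since the component is bounded, the function cannot be harmonic there. This proves (iii) for $B_j$. Every component of $B$ contains a component of some $B_j$, so (iii) holds for $B$ too.
\end{proof}

\begin{Def}
A \emph{cluster} is a set $K\cap\Lambda$, where $K$ is a component of $B$. The clusters partition $\Lambda$ into finite sets, and their construction uses only the function $D$. Put $P_K(t):=\sum_{\lambda\in K\cap\Lambda}P_\lambda(t)$, and denote its density by $P_K(t;x,y)$. The \emph{partial sum} $S_r(t)$ is the sum of $P_K(t)$ over the components $K$ that contain a point of $\Lambda$ of modulus at most $r$. Its \emph{Ces\`aro mean} is $\overline S_r(t):=r^{-1}\int_0^rS_v(t)dv$.
\end{Def}

\subsection{Convergence of the expansion}

Two parts of the theorem use one of the following conditions.
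\begin{description}
\item[(SF)] $p_tf$ is continuous on $(0,\infty)$ for all $f\in\cB_b$ and $t>0$.
\item[(L)] $\sup_{\lambda\in\Lambda}|\lambda|\e^{-s\Re\lambda}<\infty$ for every $s>0$.
\end{description}
Under (SF), $p_t$ maps $\cB_b$ into $\cC$ and is compact on $\cC$ for every $t>0$. This is \citet[Proposition 5.1 and Lemma 5.3]{Yamato24}, whose proofs do not use irreducibility. We can now state our main result.

\begin{Thm}\label{thm:expansion}
Assume (A1)--(A3), (K) and (E). The following hold as $r\to\infty$.
\begin{enumerate}
\item For $t>T$ and $f\in\cD(A)$, we have $\|S_r(t)f-p_tf\|\to0$. If $f\in\cD(A^2)$, then also $\sum_K\|P_K(t)f\|<\infty$.
\item For $t>T$ and $f\in\cC$, we have $\|\overline S_r(t)f-p_tf\|\to0$.
\item For $f\in\cB_b$ and $x\in I$, we have $S_r(t)f(x)\to p_tf(x)$ for almost every $t>T$. Moreover, $S_r(t)1(x)\to\bP_x[\tau_0>t]$ for every $t>T$ with $\bP_x[\tau_0=t]=0$.
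\item Under (SF), we have $\|\overline S_r(t)-p_t\|\to0$ for every $t>T$. When $T=0$, this property is equivalent to (SF).
\item Under (L), for every $t>T$ and $x\in I$,
\[
\bP_x[X_t\in dy]=\sum_KP_K(t;x,y)\,m(dy),\qquad\text{and}\qquad\sum_K\sup_{x,y}\frac{|P_K(t;x,y)|}{W(0,y)}<\infty .
\]
\end{enumerate}
\end{Thm}

The proof compares $S_r(t)$ with the Dirichlet integral of the semigroup,
\[
J_r(t):=\frac1{2\pi}\int_{-r}^r\e^{i\eta t}R^{(i\eta)}d\eta=\int_0^\infty\frac{\sin r(t-s)}{\pi(t-s)}\,p_s\,ds .
\]
We have no control on the length of the paths in Lemma \ref{lem:path}. We therefore replace contour integrals by area integrals, which requires the following estimate.

\begin{Lem}\label{lem:gradient}
For every square $Q=\{k\le\xi\le k+1,\ l\le\eta\le l+1\}$ with $k\ge0$, we have $\iint_Q|\nabla U|\,d\xi d\eta\le c(k+1)$, where $c$ depends only on $M$.
\end{Lem}

\begin{proof}
Write $a_n:=\Re\lambda_n$. Taking the logarithmic derivative in \eqref{product} and using \eqref{LK}, we get
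\begin{equation}\label{balayage}
\frac{T+T_*}2+\sum_n\frac{a_n}{|i\eta-\lambda_n|^2}=\Re\Phi'(-i\eta)\le M\qquad(\eta\in\bR).
\end{equation}
The choice $\eta=\Im\lambda_n$ shows $a_n\ge1/M$. Hence, for $z\in Q$,
\[
|z+\overline{\lambda_n}|\ge|i\eta-\lambda_n|\ge\frac{|il-\lambda_n|}{1+M}.
\]
We also have $|z+\overline{\lambda_n}|\le|z-\lambda_n|+2\xi$. By \eqref{Theta},
\begin{align*}
|\nabla U(z)|=\Big|\frac{\Theta'(z)}{\Theta(z)}\Big|
&\le2M+\sum_n\frac{2a_n}{|z-\lambda_n||z+\overline{\lambda_n}|}\\
&\le2M+(1+M)^2\sum_n\frac{2a_n}{|il-\lambda_n|^2}\Big(1+\frac{2(k+1)}{|z-\lambda_n|}\Big).
\end{align*}
The integral of $1/|z-\lambda_n|$ over a unit square is at most $4$. So \eqref{balayage} gives the result.
\end{proof}

Fix $t>T$, and choose $j$ with $\theta:=t-T-1/j>0$. Constants may now depend on $t$ and $j$. Take a smooth $\psi:\bR\to[0,1]$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$, and put $\psi(\infty):=1$. On $\overline\bH$, set
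\[
V:=U-(2T+1/j)\xi-\kappa_j^2,\qquad\chi:=\psi(V),\qquad F(z):=\e^{-tz}R^{(-z)} .
\]
The function $\chi$ is smooth, equals $1$ near $\Lambda$, and is supported in the closed subset $\{V\ge1\}$ of $B_j$. Both $1-\chi$ and $\nabla\chi$ vanish outside $\Omega:=\{V\le2\}$. Proposition \ref{prop:bound} and Lemma \ref{lem:gradient} give
\begin{equation}\label{two}
\|F(z)\|\le c\,\e^{-\theta\xi}\quad(z\in\Omega),\qquad\iint_Q|\nabla\chi|\,d\xi d\eta\le c(k+1).
\end{equation}
For a component $K$ of $B$, the function $\chi1_K$ is smooth and has compact support in $K$. Since $\operatorname{Res}_{z=\lambda}F=-P_\lambda(t)$, the Cauchy--Pompeiu formula yields
\begin{equation}\label{pompeiu}
P_K(t)=\frac1\pi\iint_KF\,\bar\partial\chi\,d\xi d\eta,\qquad\bar\partial:=\tfrac12(\partial_\xi+i\partial_\eta).
\end{equation}

\begin{Lem}\label{lem:equi}
Let $[\,\cdot\,]$ be a continuous seminorm on the bounded operators on $\cB_b$ such that $[R^{(i\eta)}]\to0$ as $|\eta|\to\infty$. Then $[S_r(t)-J_r(t)]\to0$ as $r\to\infty$, for every $t>T$.
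\end{Lem}

\begin{proof}
By Proposition \ref{prop:bound}, $\Theta(z)R^{(-z)}$ is bounded and holomorphic on $\overline\bH$. It is therefore the Poisson integral of its boundary values. Hence $[\Theta(z)R^{(-z)}]\to0$ as $|\eta|\to\infty$, uniformly for bounded $\xi$. On $\Omega$, the function $1/|\Theta|=\e^U$ is bounded for bounded $\xi$. Thus
\begin{equation}\label{decay}
[F(z)]\to0\quad\text{as }|\eta|\to\infty\text{ in }\Omega,\text{ uniformly for bounded }\xi .
\end{equation}

Let $\bH_r:=\bH\cap\{|z|<r\}$, and let $\Gamma_r$ be its boundary arc from $-ir$ to $ir$. The function $(1-\chi)F$ is smooth on $\overline\bH$ and equals $F$ on $i\bR$. Stokes' formula on $\bH_r$ gives
\[
J_r(t)=\frac1\pi\iint_{\bH_r}F\,\bar\partial\chi\,d\xi d\eta+\frac1{2\pi i}\int_{\Gamma_r}(1-\chi)F\,dz .
\]
Let $B(r)$ be the union of the components occurring in $S_r(t)$. By \eqref{pompeiu},
\begin{equation}\label{difference}
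S_r(t)-J_r(t)=\frac1\pi\iint_B(1_{B(r)}-1_{\bH_r})F\,\bar\partial\chi\,d\xi d\eta-\frac1{2\pi i}\int_{\Gamma_r}(1-\chi)F\,dz .
\end{equation}
Suppose the two indicators differ at $z\in B$. By Proposition \ref{prop:cluster} (iii), the component of $z$ meets $\Gamma_r$. By part (ii) of the same proposition, $z$ then lies in
\[
E_r:=\big\{z\in\overline\bH\ \big|\ \big||\eta|-r\big|\le3\kappa_1(1+\xi)^2\big\}.
\]
This set also contains $\Gamma_r$. In the strip $k\le\xi\le k+1$, the set $E_r$ is covered by $c(k+1)^2$ unit squares, and $\Gamma_r$ has length at most $\pi(k+1)$. Both bounds are uniform in $r$. From \eqref{two} and \eqref{difference} we obtain
\[
[S_r(t)-J_r(t)]\le c\sum_{k\ge0}(k+1)^3\sup\{[F(z)]\mid z\in\Omega\cap E_r,\ k\le\xi\le k+1\}.
\]
The $k$-th supremum is at most $c\,\e^{-\theta k}$ by \eqref{two}, and it tends to $0$ as $r\to\infty$ by \eqref{decay}. Dominated convergence finishes the proof.
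\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
By \eqref{right} and the Riemann--Lebesgue lemma, Lemma \ref{lem:equi} applies to the seminorm $[S]=\|Sf\|$ for $f\in\cC$, and to $[S]=|Sf(x)|$ for $f\in\cB_b$ and $x\in I$. Under (SF) the semigroup is compact, hence norm continuous on $(0,\infty)$, and the lemma applies to $[S]=\|S\|$ as well. Since $S_r(t)-J_r(t)$ is locally bounded in $r$, its Ces\`aro means also tend to $0$ in these seminorms. It is therefore enough to prove the limits in (i)--(iv) with $J_r(t)$ in place of $S_r(t)$.

These are classical statements on Fourier inversion. If $f\in\cD(A)$, then $s\mapsto p_sf$ is integrable and Lipschitz on $[0,\infty)$, and Dini's test gives the limit in (i). The Ces\`aro mean of $J_r(t)$ is the Fej\'er integral
\[
\int_0^\infty\frac{1-\cos r(t-s)}{\pi r(t-s)^2}\,p_s\,ds .
\]
So strong continuity gives (ii), and norm continuity gives the limit in (iv). In (iii), the first claim follows from the theorem of \citet{Carleson}, applied to the square integrable function $s\mapsto p_sf(x)$. The second follows from Jordan's test, as $s\mapsto\bP_x[\tau_0>s]$ is monotone. For the converse in (iv), note that $\overline S_r(t)$ maps $\cB_b$ into $\cC$, and so does any norm limit of these operators.

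We turn to absolute convergence. For $f\in\cD(A^2)$,
\[
R^{(-z)}f=-z^{-1}f+z^{-2}Af+z^{-2}R^{(-z)}A^2f .
\]
The first two terms are holomorphic on $\bH$ and do not contribute to \eqref{pompeiu}. Since $\chi$ vanishes near $0$, we obtain from \eqref{two}
\[
\sum_K\|P_K(t)f\|\le c\|A^2f\|\iint_\bH\frac{\e^{-\theta\xi}}{1+|z|^2}|\nabla\chi|\,d\xi d\eta<\infty .
\]
This completes (i).

Finally, assume (L), and let $z\in B_j$. By Proposition \ref{prop:cluster} (i) and (iii), there is $\lambda\in\Lambda$ with $|\lambda-i\eta|<\kappa_j(1+\xi)$. Condition (L) with $s=\theta/(4\kappa_j)$ then gives
\begin{equation}\label{thin}
|z|\le c\,\e^{\theta\xi/4}\qquad(z\in B_j).
\end{equation}
We have $0\le R^{(0)}(x,y)\le W(0,y)$. The resolvent identity for the densities therefore shows
\[
|R^{(-z)}(x,y)|\le\big(1+|z|\,\|R^{(-z)}\|\big)W(0,y).
\]
Formula \eqref{pompeiu} holds for the densities too. Using \eqref{two} and \eqref{thin}, we get
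\[
\sum_K\sup_{x,y}\frac{|P_K(t;x,y)|}{W(0,y)}\le c\iint_{B_j}(1+|z|)\e^{-\theta\xi}|\nabla\chi|\,d\xi d\eta\le c\sum_{k\ge0}(k+1)\e^{-\theta k/2}<\infty .
\]
Since $M<\infty$, the operators $S_r(t)$ converge in norm to the kernel with density $\sum_KP_K(t;x,y)$. By (i), this kernel agrees with $p_t$ on the dense subspace $\cD(A)$ of $\cC$. Hence it equals $p_t$, which proves (v).
\end{proof}

\begin{Rem}
The threshold $T$ is the best possible under our assumptions. For the deterministic motion $\dot x=-(1+x)^2$, we have $T=1$ and $D(q)=\e^q$. So the series is empty, whereas $p_t\ne0$ for $t<1$. For any process, Theorem \ref{thm:complete} shows that (i) fails for some $f$ at each $t<T_*$, however the terms are grouped. We make no claim for $T_*\le t\le T$, and we do not know whether the grouping can always be omitted.
\end{Rem}

\begin{Rem}
Condition (L) holds if $\Lambda$ lies in a sector of opening less than $\pi$. It also holds if $t\mapsto p_t$ is norm differentiable on $(0,\infty)$, because then $|\lambda|\e^{-s\Re\lambda}\le\|Ap_s\|$. By \eqref{balayage}, $1/\Re\lambda\le|\Phi'(i\Im\lambda)|$. So when $T=0$, it is enough that the Fourier transform of $s\,\Pi(ds)$ be $o(1/\log|\eta|)$.
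\end{Rem}

\begin{Rem}
As an example, take a spectrally positive L\'evy process that does not drift to $+\infty$, with scale function $\widetilde W$. Run it at a positive continuous speed $v(x)$ until it reaches zero. This is a nonlinear branching process (see \citealp{FLZ}), with $W(x,y)=\widetilde W(y-x)$ and $m(dy)=dy/v(y)$. Our assumptions hold if $\int_0^\infty\widetilde W(y)\,dy/v(y)<\infty$, and $T=\int_0^\infty\widetilde W(0+)\,dy/v(y)$. If the paths have unbounded variation, then $\widetilde W(0+)=0$. In that case the root functions are complete and the expansion holds for all $t>0$, whatever the L\'evy measure.
\end{Rem}

\section{Application to hitting times and the Yaglom limit}\label{sec:appl}

Whether the law of $\tau_0$ determines the initial distribution was studied for diffusions by \citet{Rogers}. \citet{Yamato22} called this property \emph{first hitting uniqueness}, and used a special case of it as a hypothesis in the study of domains of attraction. Proposition \ref{prop:growth} shows that it always holds, for any boundary behaviour at infinity.

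\begin{Thm}\label{thm:unique}
Assume only (A1)--(A3) and (K).
\begin{enumerate}
\item The map $\mu\mapsto\bP_\mu[\tau_0\in\cdot\,]$ is injective on finite measures on $(0,\infty)$.
\item If two such processes have the same law of $\tau_0$ from every starting point, then they have the same transition semigroup.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\mu$ be a finite signed measure with $\int\bE_x[\e^{-q\tau_0}]\mu(dx)=0$ for all $q>0$. Let $f$ be continuous with compact support in $(0,a)$. Define $\sW$ and $G$ with $m$ replaced by its restriction to $(0,a)$. The corresponding constant $M$ is finite by \eqref{local}, so \eqref{G} and Proposition \ref{prop:growth} hold with the same proofs. By \eqref{density},
\[
\mu(R^{(q)}f)=g(q):=-\mu(\sW G(q)f)
\]
for $q>0$, and hence for $\Re q>0$. Thus the entire function $g$ satisfies $|g(q)|\le c/\Re q$ on $\bH$. By Proposition \ref{prop:growth}, (F1) applies to $z\mapsto g(1-z)$. So $g$ is bounded on $\bC$, and therefore $g\equiv0$. Right-continuity of the paths gives $\mu(f)=\lim_{q\to\infty}qg(q)=0$. This proves (i).

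By the Markov property,
\[
\int p_t(x,dy)\,\bP_y[\tau_0\in\cdot\,]=\bP_x[\tau_0-t\in\cdot\,,\ \tau_0>t].
\]
By (i), this equation determines $p_t(x,\cdot)$ from the laws of $\tau_0$. This proves (ii).
\end{proof}

\begin{Rem}
This gives an inverse spectral theorem. Assume (E) and $T=0$. Theorem \ref{thm:product}, applied to the process killed at $\tau_a$, expresses $Z^{(q)}(a)$ as a product over the eigenvalues of that process. By \eqref{hitting} and Theorem \ref{thm:unique} (ii), these spectra for $a\ge0$, counted with multiplicity, determine $X$ among all such processes.
\end{Rem}

We return to the entrance case. Assume (SF), and assume that $\bP_x[\tau_y<\infty]>0$ for all $x,y\in(0,\infty)$. The following is known from \citet{NobaYamato} and \citet[Theorem 5.2]{Yamato24}. There is a unique quasi-stationary distribution $\nu$, and $\nu p_t=\e^{-\lambda_0t}\nu$. The point $\lambda_0$ is real and simple, and all other points of $\Lambda$ have larger real part. Moreover, $Z^{(-\lambda_0)}>0$ on $I$ and $P_{\lambda_0}(t)f=c\,\e^{-\lambda_0t}\nu(f)Z^{(-\lambda_0)}$.

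Yamato's theorem bounds the rate of convergence to $\nu$ from below by the spectral gap. Using completeness, we determine the rate for each initial distribution and show that it is finite. For a distribution $\mu$ on $I$, let $\Lambda_\mu$ be the set of $\lambda\in\Lambda\setminus\{\lambda_0\}$ such that $-\lambda$ is a pole of the meromorphic function $\bE_\mu[\e^{-q\tau_0}]=\mu(Z^{(q)})/D(q)$.

\begin{Thm}
In addition to the assumptions above, suppose $T_*=0$. For every distribution $\mu\ne\nu$ on $I$, the set $\Lambda_\mu$ is non-empty, and
\[
\lim_{t\to\infty}\frac1t\log\big\|\bP_\mu[X_t\in\cdot\mid\tau_0>t]-\nu\big\|_{\mathrm{TV}}=\lambda_0-\min_{\lambda\in\Lambda_\mu}\Re\lambda .
\]
\end{Thm}

\begin{proof}
Let $\lambda\in\Lambda\setminus\{\lambda_0\}$. Then $\nu(\varphi_{\lambda,j})=0$ for all $j$, by Proposition \ref{prop:jordan}. Also, $\lambda\in\Lambda_\mu$ if and only if $\mu(\varphi_{\lambda,j})\ne0$ for some $j<n_\lambda$. If $\Lambda_\mu$ were empty, then $\mu-a\nu$ would annihilate $\cE$ for $a=\mu(Z^{(-\lambda_0)})/\nu(Z^{(-\lambda_0)})$. Theorem \ref{thm:complete} would give $\mu=a\nu$, and hence $\mu=\nu$.

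Since the semigroup is compact, each set $\Lambda\cap\{\xi\le a\}$ is finite, and $p_t-\sum_{\Re\lambda\le a}P_\lambda(t)=O(\e^{-at})$ in norm (\citealp[Section V.3]{EN}). So the minimum is attained, say at $\lambda'$. For every $\eps>0$, we have in total variation
\[
\mu p_t=c\,\mu(Z^{(-\lambda_0)})\,\e^{-\lambda_0t}\nu+O(\e^{-(\Re\lambda'-\eps)t}).
\]
Dividing by the total mass gives the upper bound.

For the lower bound, let $j$ be the least index with $\mu(\varphi_{\lambda',j})\ne0$, and put $\varphi:=\varphi_{\lambda',j}$. Proposition \ref{prop:jordan} gives $\mu(p_t\varphi)=\e^{-\lambda't}\mu(\varphi)$. Therefore
\[
\big|\bE_\mu[\varphi(X_t)\mid\tau_0>t]-\nu(\varphi)\big|=\frac{\e^{-t\Re\lambda'}|\mu(\varphi)|}{\bP_\mu[\tau_0>t]}\ge c\,\e^{-(\Re\lambda'-\lambda_0)t}.\qedhere
\]
\end{proof}

\appendix
\section{Intersection of two Brownian excursions}\label{app}

The following fact, used in Lemma \ref{lem:path}, is well known. We include a short proof.

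\begin{Lem}\label{lem:meet}
Let $\beta$ and $\beta'$ be independent Brownian excursions in $\bH$ started at $0$. Then the ranges of $\beta$ and $i+\beta'$ intersect almost surely.
\end{Lem}

\begin{proof}
Let $\Xi$ be the event in question. Let $g(v)$ be the probability that the ranges of two independent such processes intersect when they start at $1$ and $1+iv$. Up to a bounded time, and before leaving a compact subset of $\bH$, their laws are equivalent to Wiener measure. So with positive probability they follow two crossing segments closely. Hence $g(v)>0$ for every $v\in\bR$.

Let $\sigma_n$ and $\sigma_n'$ be the times at which $\Re\beta$ and $\Re\beta'$ reach $n$. Let $\mathcal G_n$ be generated by the two paths stopped at these times, and put $v_n:=(1+\Im\beta'_{\sigma'_n}-\Im\beta_{\sigma_n})/n$. The strong Markov property and scaling give $\bP[\Xi\mid\mathcal G_n]\ge g(v_n)$. By L\'evy's zero--one law, $g(v_n)\to0$ almost surely on $\Xi^c$.

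By scaling, $v_n$ has the law of $v+1/n$ for a fixed random variable $v$. This variable is a mixture of non-degenerate Gaussians, so it has a density. Thus the law of $v_n$ converges to that of $v$ in total variation. For every $a>0$,
\[
\bP[\Xi^c]\le\liminf_{n\to\infty}\bP[g(v_n)\le a]=\bP[g(v)\le a].
\]
Letting $a\downarrow0$ gives $\bP[\Xi^c]=0$.
\end{proof}

\end{document}
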